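\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Degenerate SDEs with critical drifts]{Degenerate SDEs with critical drifts:\\ Novikov's condition at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of $n$ differential equations in $\R^d$, such as the Langevin equation, in which Brownian noise and a locally unbounded drift $b$ act on the first component only. Suppose that $\exp(\lambda\int|b|^2dt)$ is integrable for the unperturbed process started at a single point. If $\lambda\geq\frac12$, then the perturbed equation has a weak solution from every point at every later time, including the poles of $b$. If $\lambda>\frac12$, then this solution is unique among those of locally finite energy, and is strong Feller. Both thresholds are exact. As an application, for chains with Lipschitz links and a H\"older diffusion coefficient, we prove existence and unconditional uniqueness in law on the critical line $\frac{n^2d}{p}+\frac2q=1$, $2<p,q<\infty$, a case left open by Chaudru de Raynal and Menozzi.
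\end{abstract}

\maketitle

\section{Introduction and main results}

How singular can a vector field $b:\R\times\R^{nd}\to\R^d$ be if the degenerate stochastic differential equation (SDE)
\begin{equation}
\label{sde}
\begin{aligned}
dZ^1_t&=F_1(t,Z_t)dt+\sigma(t,Z_t)\big(b(t,Z_t)dt+dW_t\big),\\
dZ^i_t&=F_i(t,Z^{i-1}_t,\dots,Z^n_t)dt,\qquad 2\leq i\leq n,
\end{aligned}
\end{equation}
is to have one, and only one, weak solution from every initial point $Z_s=z$? Here $Z=(Z^1,\dots,Z^n)\in(\R^d)^n$, $n,d\geq1$, and $W$ is a Brownian motion in $\R^d$. We call $\sigma=I$, $F(z)=(0,z_1,\dots,z_{n-1})$ the \emph{model chain}. For $n=2$ it is the kinetic equation for a particle with velocity $Z^1$ and position $Z^2$ in the force field $b$.

All coefficients are Borel, and $b$ vanishes for $t$ larger than some $T>0$. We make the assumptions of Delarue--Menozzi \cite{DM}. For some $0<\eta\leq1$, uniformly in $t$:
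\begin{itemize}
\item[(A1)] $F(t,0)$ is bounded and $F(t,\cdot)$ is Lipschitz;
\item[(A2)] for $i\geq2$ the derivative $D_{z_{i-1}}F_i$ exists, is $\eta$-H\"older in $z$, and takes values in a compact convex set of invertible matrices;
\item[(A3)] the $d\times d$ matrices $\sigma$, $\sigma^{-1}$ are bounded, and $\sigma(t,\cdot)$ is $\eta$-H\"older.
\end{itemize}
The scaling dimension of \eqref{sde} is $D:=n^2d$.

Chaudru de Raynal--Menozzi \cite{CM} proved weak well-posedness of \eqref{sde} for
$$
b\in L^q(\R,L^p(\R^{nd})),\qquad \frac Dp+\frac2q<1,\quad p\geq2,\ q>2.
$$
They gave counterexamples for $\frac Dp+\frac2q>1$ and left the case of equality open. For the kinetic equation with H\"older $\sigma$, Ren--Zhang \cite{ReZ} treated drifts in a Kato class. Their uniqueness result concerns solutions whose laws at almost all times are absolutely continuous, and they ask whether every weak solution has this property. Recently, Jabir--Kinzebulatov--Yue \cite{JKY} treated the kinetic equation with drifts in a scaling-critical Morrey class, which contains the singularities $|z_1|^{-1}$, $|z_2|^{-1/3}$ and $|t-t_0|^{-1/2}$.

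For such singularities the size of the drift matters as much as its order.

\begin{example}
\label{ex}
Consider the model chain with $d\geq3$ and $b=-\kappa|z_1|^{-2}z_1$. Away from zero, $|Z^1|$ is a Bessel process of dimension $d-2\kappa$, so it reaches zero if $\kappa>\frac{d-2}2$. If $\kappa>\frac d2$, then there is no weak solution starting at $z_1=0$, see \cite{BFGM}.
\end{example}

In the non-degenerate case $n=1$, the critical Lebesgue classes were treated by Krylov \cite{Kr1} and R\"ockner--Zhao \cite{RoZ}. For constant $\sigma$, Kinzebulatov--Sem\"enov \cite{KS} proved weak existence for all form-bounded drifts with form-bound $\delta<4$, which in Example \ref{ex} means $\kappa<\frac{d-2}{2}$. See also \cite{K} for the Feller property. If $n\geq2$, the Dirichlet form involves only $\nabla_{z_1}$, so no form-bound can accommodate a singularity like $|z_2|^{-1/3}$. Our aim is a criterion that covers singularities in all the variables, applies to the general chain, and has the best constant.

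\begin{definition}
A \emph{weak solution} from $(s,z)$ is the law of a continuous process $(Z_t)_{t\geq s}$ that satisfies $Z_s=z$, $\int_s^\infty|b(t,Z_t)|dt<\infty$ a.s., and \eqref{sde}. Put
$$
A_{t,t'}:=\int_t^{t'}|b(r,Z_r)|^2dr,\qquad A_t:=A_{t,\infty}.
$$
A weak solution is \emph{regular} if $A_t<\infty$ a.s.\ for every $t>s$.
\end{definition}

For $b=0$ equation \eqref{sde} has a unique weak solution $\PP_{s,z}$ \cite{M}. We denote expectations by $\PP_{s,z}[\,\cdot\,]$. Our hypothesis is that, for \emph{one} point $(s_0,z_0)$,
\begin{equation}
\label{N}
\tag{${\rm N}_\lambda$}
\PP_{s_0,z_0}\big[e^{\lambda A_{s_0}}\big]<\infty.
\end{equation}
If $\lambda\geq\frac12$, then Novikov's theorem \cite{N} gives a solution from $(s_0,z_0)$. It does not apply at the poles of a critical drift. In Example \ref{ex}, for instance, $A_s=\infty$ $\PP_{s,z}$-a.s.\ when $z_1=0$, however small $\kappa>0$ is.

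\begin{theorem}
\label{thm1}
{\rm(i)} If \eqref{N} holds with $\lambda\geq\frac12$, then \eqref{sde} has a regular weak solution from every $(s,z)$ with $s>s_0$.

{\rm(ii)} If $\lambda>\frac12$, then this regular solution $\QQ_{s,z}$ is unique. The family $\{\QQ_{s,z}\}$ is strong Markov, and $(s,z)\mapsto\QQ_{s,z}(Z_t\in\cdot)$ is continuous in total variation on $\{s_0<s<t\}$.

{\rm(iii)} Both ranges of $\lambda$ are optimal, already for the model chain and $(s_0,z_0)=(-1,0)$. For all $n,d$ there is a drift that satisfies \eqref{N} for every $\lambda<\frac12$ and admits no weak solution from some point $(0,z)$. For all $n$ and all $d\geq13$ there is a drift that satisfies $({\rm N}_{1/2})$ and admits two regular solutions from $(0,0)$.
\end{theorem}

To state sufficient conditions for \eqref{N}, let $\theta_{t,s}$ be the flow of $\dot z=F(t,z)$, and set
$$
|y|_\tau:=\tau^{-\frac12}\max_{1\leq i\leq n}(\tau\wedge1)^{1-i}|y_i|,\qquad\tau>0.
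$$
For $w=(s,z)\in[-1,T]\times\R^{nd}$ define the cylinder
$$
\mathcal C_\tau(w):=\{(t,y)\in[-1,T]\times\R^{nd}\mid |t-s|<\tau,\ |y-\theta_{t,s}z|_\tau<1\}.
$$
Let $\langle f\rangle_{\tau,w}$ be the average of $f$ over it, and put $\|b\|_{M_m}:=\sup_{\tau\leq1,\,w}\sqrt\tau\,\langle|b|^m\rangle_{\tau,w}^{1/m}$.

\begin{theorem}
\label{thm2}
Let $b$ vanish for $t\notin[0,T]$.

{\rm(i)} For the model chain, suppose that for some $\delta>0$, $0\leq g\in L^1(\R)$ and a.e.\ $t$
\begin{equation}
\label{fb}
\|b(t)\varphi\|_2^2\leq\frac\delta4\|\nabla_{z_1}\varphi\|_2^2+g(t)\|\varphi\|_2^2,\qquad\varphi\in C_c^\infty(\R^{nd}).
\end{equation}
Then \eqref{N} holds with $\lambda=2/\delta$ and some $s_0<0$. Thus a regular solution exists from every $(s,z)$, $s\geq0$, if $\delta\leq4$, and it is unique if $\delta<4$.

{\rm(ii)} For the general chain and every $m>2$ there is $\varepsilon=\varepsilon(m,T,F,\sigma)>0$ with the following property. If $b=b_1+b_2$, $\|b_1\|_{M_m}\leq\varepsilon$ and $b_2\in L^2(\R,L^\infty)$, then \eqref{N} holds with $\lambda=1$ and some $s_0<0$.
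\end{theorem}

The factor $\frac14$ in \eqref{fb} matches the normalization of \cite{KS}, whose existence theorem corresponds to $n=1$, $\delta<4$. By Hardy's inequality, (i) covers every drift with $|b|\leq\frac{d-2}{2}|z_1|^{-1}$, $d\geq3$. Part (ii) covers small multiples of $|z_i|^{-1/(2i-1)}$ if $(2i-1)d>2$. If $D>2$, it also covers all $b\in C([0,T],L^D)$.

\begin{theorem}
\label{thm3}
{\rm(i)} For every Borel $b$ and every weak solution of \eqref{sde}, the law of $Z_t$ is absolutely continuous for a.e.\ $t>s$.

{\rm(ii)} Let $b\in L^q([0,T],L^p(\R^{nd}))$, where
$$
\frac Dp+\frac2q=1,\qquad2<p,q<\infty.
$$
Then \eqref{sde} has exactly one weak solution from every $(s,z)$, $s\geq0$.
\end{theorem}

Part (i) answers the question of \cite{ReZ}. Part (ii) settles, under (A1)--(A3), the critical case of \cite{CM} for finite exponents. It requires neither smallness of $b$ nor any a priori estimate on the solution.

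Three limitations should be noted. The links $F_i$ in \cite{CM} may be only H\"older continuous in $z_i,\dots,z_n$, while ours are Lipschitz. At the endpoint $q=\infty$ we prove uniqueness only among regular solutions. Finally, \eqref{N} forces $b\in L^2_{\rm loc}$ for $t>s_0$. Hence for the kinetic equation Theorem \ref{thm2}(ii) overlaps with the result of \cite{JKY} but does not contain it.

As in \cite{KS}, an arbitrary starting point is reached by an iteration over level sets. There it is De Giorgi's iteration in $L^p$, with $p$ adapted to $\delta$. Here the level sets are those of
$$
h(s,z):=\PP_{s,z}\big[e^{\lambda A_s}\big]\in[1,\infty],
$$
and a change of measure replaces the energy inequality. We show that the solution leaves the sets $\{\log h>k\}$ at a rate that does not depend on the initial value of $h$ (Proposition \ref{descent}). For $\lambda>\frac12$, iterating the entropy inequality bounds the average energy spent per dyadic time scale (Proposition \ref{entropy}). A Doeblin-type argument then gives uniqueness. For locally bounded drifts in the non-degenerate case, F.-Y.~Wang \cite{W} derived Novikov's condition at every point from an integrability condition, by means of Harnack's inequality. In our setting Novikov's condition can fail at the points of interest.

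\section{Proof of Theorem \ref{thm1}}

\subsection{Preliminaries}

Assume \eqref{N} with $\lambda\geq\frac12$. Since $T$ can be enlarged, it suffices to consider starting times $s<T$. Fix $s_1\in(s_0,T)$ and $R\geq1$. We call $(s,z)$ \emph{admissible} if
$$
s_1\leq s\leq T,\qquad|z|\leq R,\qquad h(s,z)<\infty.
$$
Constants $C$ may depend on $F,\sigma,\lambda,T,s_0,z_0,h(s_0,z_0),s_1,R$. They never depend on $h(s,z)$.

By \cite[Theorem 1.1]{DM} and \cite{M}, the Markov family $\PP_{s,z}$ has a transition density $p$. On bounded time intervals, with $\tau=t-s$,
\begin{equation}
\label{gauss}
C^{-1}\tau^{-\frac D2}e^{-C|y-\theta_{t,s}z|_\tau^2}\leq p(s,z;t,y)\leq C\tau^{-\frac D2}e^{-|y-\theta_{t,s}z|^2_\tau/C}.
\end{equation}

\begin{lemma}
\label{gron}
Let $I\ni t_0$ be a subinterval of a fixed bounded interval, $|I|\leq2\tau$. Suppose that $\dot\gamma=F(t,\gamma)$ and $dZ=F(t,Z)dt+(dU,0,\dots,0)$ on $I$, where $U$ is continuous and $U_{t_0}=0$. Then
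$$
\sup_I|Z-\gamma|_\tau\leq C\big(|Z_{t_0}-\gamma_{t_0}|_\tau+\tau^{-\frac12}\sup_I|U|\big).
$$
\end{lemma}

\begin{proof}
Since $F_i$ does not depend on $z_j$ for $j<i-1$, we have $|F(t,y)-F(t,y')|_\tau\leq C(\tau\wedge1)^{-1}|y-y'|_\tau$. Apply Gronwall's lemma.
\end{proof}

\begin{lemma}
\label{hl}
For every $t>s_0$ the function $h(t,\cdot)$ is finite a.e. There is $\tau_0\in(0,1]$ such that, for $s_1\leq t\leq T+1$, $0<\tau\leq\tau_0$ and $y\in\R^{nd}$,
$$
\PP_{t,y}\big[h(t+\tau,Z_{t+\tau})\big]\leq\tau^{-\frac D2}e^{C(1+|y|^2)}.
$$
\end{lemma}

\begin{proof}
By the Markov property, $\PP_{s_0,z_0}[h(r,Z_r)]\leq h(s_0,z_0)$ for $r>s_0$. The lower bound in \eqref{gauss} gives the first claim. It also gives a constant $a$ such that
$$
\int h(r,y')e^{-a|y'|^2}dy'\leq C,\qquad s_1\leq r\leq T+2.
$$
Next, $|y'|^2\leq2n\tau|y'-\theta_{t+\tau,t}y|_\tau^2+C(1+|y|^2)$. Hence, for small $\tau$, the upper bound in \eqref{gauss} yields $p(t,y;t+\tau,y')\leq\tau^{-D/2}e^{C(1+|y|^2)}e^{-a|y'|^2}$.
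\end{proof}

Since $\sigma$ is invertible, the Brownian motion $W$ that drives $Z$ under $\PP_{s,z}$ is a functional of $Z$. Put
$$
\mathcal E_{t,t'}:=\exp\Big(\int_t^{t'}b\cdot dW-\frac12A_{t,t'}\Big).
$$
We use the following standard consequences of Girsanov's theorem, cf.\ \cite[Ch.\,6, 7]{LS}.

1.~A weak solution from $(s,z)$ with $A_s<\infty$ a.s.\ equals $\one_{\{A_s<\infty\}}\mathcal E_{s,\infty}\PP_{s,z}$. To see this, remove the drift up to the time when $A_{s,\cdot}$ reaches $k$, use uniqueness for $b=0$, and let $k\to\infty$.

2.~If $h(s,z)<\infty$, then by Novikov's theorem $\QQ_{s,z}:=\mathcal E_{s,\infty}\PP_{s,z}$ is such a solution. Its conditional law after a stopping time $\rho$ with finitely many values is $\QQ_{\rho,Z_\rho}$.

3.~Under $\QQ_{s,z}$ we have $\log\mathcal E_{t,t'}=M_{t'}+\frac12A_{t,t'}$, where $M$ is a local martingale with bracket $A_{t,\cdot}$. Stopping $M$ when its bracket reaches $a$, we get from Chebyshev's inequality
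\begin{equation}
\label{cheb}
\QQ_{s,z}(\log\mathcal E_{t,t'}>a)\leq\QQ_{s,z}(A_t>a)+4/a,\qquad s\leq t<t'\leq\infty.
\end{equation}

\subsection{Descent through the level sets of $h$}

The proof of the next lemma uses H\"older's inequality as in Krylov's proof of Novikov's theorem, see \cite{Kr2}.

\begin{lemma}
\label{tail}
If $h(t,y)<\infty$ and $a\geq4$, then $\QQ_{t,y}(A_t>a)\leq6a^{-1/2}\log h(t,y)$.
\end{lemma}

\begin{proof}
Let $\epsilon=a^{-1/2}$ and $c=\frac{\epsilon^2}{2(1-\epsilon)}\geq\frac1{2a}$. The stochastic exponential of $(1-\epsilon)\int b\cdot dW$ has $\PP_{t,y}$-expectation $1$, and it equals
$$
\big(\mathcal E_{t,\infty}e^{-cA_t}\big)^{1-\epsilon}\big(e^{A_t/2}\big)^{\epsilon}.
$$
By H\"older's inequality, $\QQ_{t,y}[e^{-cA_t}]\geq h(t,y)^{-\epsilon/(1-\epsilon)}\geq1-2\epsilon\log h(t,y)$. Therefore $(1-e^{-1/2})\QQ_{t,y}(A_t>a)\leq2\epsilon\log h(t,y)$.
\end{proof}

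\begin{proposition}
\label{descent}
There are $k_0$ and $C$ such that, for all admissible $(s,z)$ and all integers $k\geq k_0$,
$$
\QQ_{s,z}\Big(\int_s^{s+2k^{-10}}|b(t,Z_t)|dt>4k^{-3}\ \text{ or }\ A_{s+2k^{-10}}>k^4\Big)\leq\frac Ck.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: from level $2k$ to level $k$.} Let $s_1\leq t\leq T+\frac12$, $|y|\leq R+1$ and $\log h(t,y)\leq2k$. Consider the times $r_j=t+jk^{-14}$, $1\leq j\leq k^4$, and the events
$$
\Gamma_1=\big\{|Z_{r_j}-y|>k^{-1}\text{ for some }j\big\},\qquad\Gamma_2=\big\{\log h(r_j,Z_{r_j})>k\text{ for all }j\big\}.
$$
For large $k$, \eqref{gauss} gives $\PP_{t,y}(\Gamma_1)\leq Ck^4e^{-k^8/C}$. Lemma \ref{hl}, Markov's inequality and the Markov property give
$$
\PP_{t,y}(\Gamma_2\setminus\Gamma_1)\leq\big(Ck^{7D}e^{-k}\big)^{k^4}.
$$
So $\Gamma=\Gamma_1\cup\Gamma_2$ satisfies $\PP_{t,y}(\Gamma)\leq e^{-2k^4}$ for $k\geq k_0$. By Lemma \ref{tail}, $\QQ_{t,y}(A_t>k^4)\leq12/k$. Hence, by \eqref{cheb},
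$$
\QQ_{t,y}(\Gamma)\leq\QQ_{t,y}(\log\mathcal E_{t,\infty}>k^4)+e^{k^4}\PP_{t,y}(\Gamma)\leq C/k.
$$
Let $\rho$ be the first $r_j$ with $\log h(r_j,Z_{r_j})\leq k$, or the last $r_j$ if there is none. Then $\rho\leq t+k^{-10}$ and, with $\QQ_{t,y}$-probability at least $1-C/k$,
\begin{equation}
\label{step}
\log h(\rho,Z_\rho)\leq k,\qquad|Z_\rho-y|\leq k^{-1},\qquad A_t\leq k^4.
\end{equation}
On this event $\int_t^\rho|b|\leq k^{-3}$, by the Cauchy--Schwarz inequality.

\emph{Step 2: iteration.} Choose $J\geq0$ with $\log h(s,z)\leq2^{J+1}k$. Apply Step 1 successively with $2^Jk,2^{J-1}k,\dots,k$ in place of $k$. Each time restart at $(\rho,Z_\rho)$, as long as the first two inequalities in \eqref{step} hold. All the restarting points satisfy $|Z_\rho|\leq R+1$. The probability that \eqref{step} fails at some stage is at most $2C/k$, whatever $J$ is.

If it never fails, then the last stopping time $\rho$ satisfies $\rho\leq s+2k^{-10}$, $\int_s^\rho|b|\leq2k^{-3}$ and $A_\rho\leq k^4$. The last bound gives $\int_\rho^{s+2k^{-10}}|b|\leq\sqrt2\,k^{-3}$.
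\end{proof}

\begin{lemma}
\label{comp}
Let $s>s_0$, $s_j\geq s$, $(s_j,z_j)\to(s,z)$, $h(s_j,z_j)<\infty$, and $\QQ^j=\QQ_{s_j,z_j}$, with paths extended as constants to $[s,s_j]$. Assume that, uniformly in those $j$ for which $s_j<t$,

{\rm(a)} $A_t$ is bounded in $\QQ^j$-probability for each $t>s$;

{\rm(b)} $\int_{s_j}^t|b(r,Z_r)|dr\to0$ in $\QQ^j$-probability as $t\downarrow s$.

Then a subsequence of $\{\QQ^j\}$ converges weakly to a regular solution $\QQ$ from $(s,z)$. For each $t>s$ the convergence is setwise on $\sigma(Z_r,\,r\geq t)$.
\end{lemma}

\begin{proof}
We have $\int_{r}^{r'}|b|\leq\int_{s_j}^t|b|+((r'-r)A_t)^{1/2}$ for $s_j\leq r<r'$. Together with (A1) and (A3), this gives tightness. Let $\QQ$ be the limit of a subsequence.

Fix $s<t'<t$. For large $j$ and every Borel set $S$,
$$
\QQ^j(Z_t\in S)\leq\QQ^j(\log\mathcal E_{t',t}>a)+Ce^a(t-t')^{-\frac D2}|S|.
$$
By (a) and \eqref{cheb}, the laws $\mu^j_t$ of $Z_t$ are uniformly absolutely continuous. Hence their weak limit $\mu_t$ is absolutely continuous, and $\int f\,d\mu_t^j\to\int f\,d\mu_t$ for every bounded Borel $f$. On $\sigma(Z_r,\,r\geq t)$ we have $\QQ^j=\int\QQ_{t,y}\,\mu^j_t(dy)$, which therefore converges setwise to $\int\QQ_{t,y}\,\mu_t(dy)$.

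Thus, under $\QQ$, equation \eqref{sde} holds on $[t,\infty)$ and $A_t<\infty$, for every $t>s$. Setwise convergence and (b) give $\int_s^\infty|b|<\infty$ $\QQ$-a.s. The continuous process
$$
N_r=Z^1_r-Z^1_s-\int_s^r(F_1+\sigma b)(u,Z_u)du
$$
has, after each time $t>s$, martingale increments with bracket $\int\sigma\sigma^*du$. As $\sigma$ is bounded, we can let $t\downarrow s$. Then $\int_s^\cdot\sigma^{-1}dN$ is a Brownian motion, and \eqref{sde} holds on $[s,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(i)}]
Take $s_1\leq s$ and $R>|z|$. By Lemma \ref{hl} there are admissible points $(s,z_j)$ with $z_j\to z$. By Proposition \ref{descent}, Lemma \ref{comp} applies to them.
\end{proof}

By setwise convergence, the solution so obtained also satisfies the estimate of Proposition \ref{descent}.

\subsection{Iterating the entropy inequality}

In this subsection and the next, $\lambda>\frac12$.

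\begin{proposition}
\label{entropy}
There is $\tau_1>0$ such that, for all admissible $(s,z)$ and $0<\tau\leq\tau_1$,
$$
\PP_{s,z}[A_{s+\tau}]+\QQ_{s,z}[A_{s+\tau}]\leq C\Big(1+\log\frac1\tau\Big).
$$
\end{proposition}

\begin{proof}
By Jensen's inequality, $\lambda\PP_{s,z}[A_{s+\tau}]\leq\log\PP_{s,z}[h(s+\tau,Z_{s+\tau})]$. So Lemma \ref{hl} bounds the first term.

Let $h(t,y)<\infty$, and let $\rho$ be a bounded stopping time with $\QQ_{t,y}[A_{t,\rho}]<\infty$. The relative entropy of $\QQ_{t,y}$ with respect to $\PP_{t,y}$ up to time $\rho$ is $\frac12\QQ_{t,y}[A_{t,\rho}]$. Hence, for every $\Phi\geq0$ determined by time $\rho$,
\begin{equation}
\label{dv}
\QQ_{t,y}[\Phi]\leq\tfrac12\QQ_{t,y}[A_{t,\rho}]+\log\PP_{t,y}[e^\Phi].
\end{equation}
First stop when $A_{t,\cdot}$ reaches $k$, take $\Phi=\lambda A_{t,\rho}$, and let $k\to\infty$. This gives
\begin{equation}
\label{en}
(\lambda-\tfrac12)\,\QQ_{t,y}[A_t]\leq\log h(t,y).
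\end{equation}
In particular, \eqref{dv} holds for every deterministic $\rho=t'$.

Write $\QQ=\QQ_{s,z}$. For $\tau_1\leq\tau_0$, to be chosen below, put
$$
H(t):=\QQ[\log h(t,Z_t)],\qquad S:=\sup_{s\leq t\leq s+\tau_1}\QQ[|Z_t|^2].
$$
By \eqref{en} and Lemma \ref{gron}, $S<\infty$. Let $s\leq t<t'\leq s+\tau_1$. We apply \eqref{dv} with $y=Z_t$ to two functionals, and average over $Z_t$. For $\Phi=\lambda A_{t,t'}+\log h(t',Z_{t'})$ we have $\PP_{t,y}[e^\Phi]=h(t,y)$, so
$$
(\lambda-\tfrac12)\,\QQ[A_{t,t'}]+H(t')\leq H(t).
$$
In particular, $0\leq H\leq\log h(s,z)<\infty$. For $\Phi=\log h(t',Z_{t'})$, Lemma \ref{hl} gives
$$
H(t')\leq\tfrac12\QQ[A_{t,t'}]+C(1+S)+\frac D2\log\frac1{t'-t}.
$$
Eliminating $\QQ[A_{t,t'}]$, we obtain
$$
H(t')\leq\frac1{2\lambda}H(t)+C(1+S)+\frac D2\log\frac1{t'-t}.
$$
Iterate this along the times $s+2^{-k}\tau$, $k\geq0$. Since $2\lambda>1$ and $H$ is bounded, the initial value disappears, and $H(s+\tau)\leq C(1+S+\log\frac1\tau)$. By \eqref{en},
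\begin{equation}
\label{withS}
\QQ[A_{s+\tau}]\leq C\Big(1+S+\log\frac1\tau\Big),\qquad0<\tau\leq\tau_1,
\end{equation}
with $C$ independent of $\tau_1$.

It remains to bound $S$. By \eqref{withS} and the inequalities of Minkowski and Cauchy--Schwarz,
$$
\Big\|\int_s^{s+\tau_1}|b|\Big\|_{L^2(\QQ)}\leq\sum_{k\geq1}\big(2^{-k}\tau_1\,\QQ[A_{s+2^{-k}\tau_1}]\big)^{\frac12}\leq C\Big(\tau_1\Big(1+S+\log\frac1{\tau_1}\Big)\Big)^{\frac12}.
$$
Lemma \ref{gron}, with $\tau=1$, now gives $S\leq C+C\tau_1S$. We choose $\tau_1$ so that $C\tau_1\leq\frac12$.
\end{proof}

\subsection{Dependence on the initial point}

\begin{proposition}
\label{tv}
For all $\epsilon,\tau>0$ there is $r>0$ with the following property. If $(s,z)$ and $(s,z')$ are admissible and $|z-z'|\leq r$, then for all $t\geq s+\tau$
$$
\sup_S|\QQ_{s,z}(Z_t\in S)-\QQ_{s,z'}(Z_t\in S)|\leq\epsilon.
$$
\end{proposition}

\begin{proof}
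Write $\QQ=\QQ_{s,z}$, $\QQ'=\QQ_{s,z'}$, $\gamma_t=\theta_{t,s}z$ and $t_k=s+2^{-k}$. Let $\mu_k$, $\mu'_k$ be the laws of $Z_{t_k}$ under $\QQ$, $\QQ'$, and let $\Delta_k\leq1$ be the mass of $(\mu_k-\mu_k')_+$. By the Markov property, the distance between the two laws does not increase with time. In particular, $\Delta_k$ is nondecreasing in $k$.

Let $N$ be so large that $2^{-N}\leq\tau\wedge\tau_1$, and choose $r$ so that $|z-z'|_{2^{-2N}}\leq1$. We show that $\Delta_N>\epsilon$ is impossible once $N$ exceeds a bound independent of $s,z,z'$.

\emph{Step 1: half of the scales are good.} Put
$$
e_k:=(\QQ+\QQ'+\PP_{s,z})[A_{t_k,t_{k-1}}],\qquad a_k:=(\QQ+\QQ')\big[|Z_{t_k}-\gamma_{t_k}|_{2^{-k}}\big].
$$
By Proposition \ref{entropy}, $\sum_{k=N+1}^{2N}e_{k+i}\leq C(N+i)$ for all $i\geq0$. By Lemma \ref{gron},
$$
a_k\leq C\Big(1+\sum_{i\geq1}2^{-i/2}\sqrt{e_{k+i}}\Big),\qquad N<k\leq2N.
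$$
Hence $\sum_{k=N+1}^{2N}(a_k+e_k+e_{k+1})\leq CN$. So there is $K$, independent of $N$, such that at least $N/2$ indices $k\in(N,2N]$ satisfy
\begin{equation}
\label{good}
a_k+e_k+e_{k+1}\leq K.
\end{equation}

\emph{Step 2: a lower bound at a good scale.} Assume $\Delta_N>\epsilon$, and fix $k$ as in \eqref{good}. The constants $L_i$, $c_i>0$ below depend on $K$ and $\epsilon$, but not on $k$ or $N$. The measure $\alpha=(\mu_{k+1}-\mu'_{k+1})_+\leq\mu_{k+1}$ has mass $\Delta_{k+1}>\epsilon$. Put $\QQ_\alpha=\int\QQ_{t_{k+1},y}\,\alpha(dy)$, and let $\tilde\alpha$ be the distribution of $Z_{t_{k-1}}$ under $\QQ_\alpha$. Let $B=\{y\mid|y-\gamma_{t_{k-1}}|_{2^{-k}}<1\}$. We claim that
\begin{equation}
\label{doeb}
\tilde\alpha(S)\geq c_2\quad\text{ for all Borel }S\subset B\text{ with }|S|\geq\tfrac12|B|.
\end{equation}

We have $\QQ[|\log\mathcal E_{t_{k+1},t_k}|]\leq K+\sqrt K$, and $\QQ_\alpha\leq\QQ$ on paths after time $t_{k+1}$. So, for $L_1$ large, the event
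$$
\Gamma=\big\{\log\mathcal E_{t_{k+1},t_k}\leq L_1,\ |Z_{t_k}-\gamma_{t_k}|_{2^{-k}}\leq L_1\big\}
$$
has $\QQ_\alpha(\Gamma)\geq\epsilon/2$. Let $\beta=\QQ_\alpha(\Gamma\cap\{Z_{t_k}\in\cdot\})$. By the upper bound in \eqref{gauss}, $\beta$ has density at most $Ce^{L_1}2^{kD/2}$. It is supported in $\{|y-\gamma_{t_k}|_{2^{-k}}\leq L_1\}$. The lower bound in \eqref{gauss} therefore gives $\beta\leq L_2\,\PP_{s,z}(Z_{t_k}\in\cdot)$.

Consequently, $\PP_\beta=\int\PP_{t_k,y}\,\beta(dy)$ satisfies
$$
\PP_\beta[A_{t_k,t_{k-1}}]\leq L_2K,\qquad\PP_\beta[|\log\mathcal E_{t_k,t_{k-1}}|]\leq L_2K+\sqrt{L_2K}.
$$
By \eqref{gauss} and Lemma \ref{gron}, $\PP_\beta(Z_{t_{k-1}}\in S)\geq c_1$. Choose $L_3$ so that $\PP_\beta(\log\mathcal E_{t_k,t_{k-1}}<-L_3)\leq c_1/2$. Then
$$
\tilde\alpha(S)\geq\PP_\beta\big[\mathcal E_{t_k,t_{k-1}}\one_S(Z_{t_{k-1}})\big]\geq e^{-L_3}c_1/2=:c_2,
$$
which is \eqref{doeb}.

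\emph{Step 3: summation.} The same argument gives \eqref{doeb} for the measure $\tilde\alpha'$ obtained from $(\mu'_{k+1}-\mu_{k+1})_+$. Both measures have densities, and one of the sets $\{\tilde\alpha\leq\tilde\alpha'\}$, $\{\tilde\alpha'\leq\tilde\alpha\}$ fills at least half of $B$. So $\int\tilde\alpha\wedge\tilde\alpha'\geq c_2$. Since $\mu_{k-1}-\mu'_{k-1}=\tilde\alpha-\tilde\alpha'$, we get
$$
\Delta_{k-1}\leq\Delta_{k+1}-c_2.
$$
Summing over the good indices gives $c_2N/2\leq\sum_{k=N+1}^{2N}(\Delta_{k+1}-\Delta_{k-1})\leq2$. This is false for $N>4/c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(ii)}]
Let $\QQ$ be a regular solution from $(s,z)$, and let $s<t''<t'$. The conditional law of the path after $t''$, given the past, is a.s.\ a solution from $(t'',Z_{t''})$ with $A_{t''}<\infty$. So it is absolutely continuous with respect to $\PP_{t'',Z_{t''}}$. Hence $Z_{t'}$ has a density, $h(t',Z_{t'})<\infty$ a.s., and the conditional law after $t'$ is $\QQ_{t',Z_{t'}}$. In particular,
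\begin{equation}
\label{mix}
\QQ(Z_t\in\cdot)=\int\QQ_{t',y}(Z_t\in\cdot)\,\QQ(Z_{t'}\in dy),\qquad s<t'<t.
\end{equation}
Let $t'\downarrow s$. Since $Z_{t'}\to z$, Proposition \ref{tv} shows that any two regular solutions have the same law at time $t$. They also have the same conditional law after $t$. As $t>s$ is arbitrary, they coincide.

The unique regular solution is the limit constructed in part (i). Therefore Propositions \ref{descent} and \ref{tv} extend to starting points at which $h=\infty$. Proposition \ref{tv} gives continuity in $z$, locally uniformly in $s$. By Proposition \ref{descent} and Lemma \ref{gron}, $Z_{t'}-z\to0$ in $\QQ_{s,z}$-probability as $t'-s\to0$, locally uniformly in $(s,z)$. With \eqref{mix}, this gives joint continuity. The strong Markov property follows by approximating stopping times from above by discrete ones.
\end{proof}

\subsection{Optimality: proof of Theorem \ref{thm1}(iii)}

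We work with the model chain and write $z_1=(x,x')\in\R\times\R^{d-1}$. Both drifts below are parallel to the first coordinate vector $e_1$ and vanish for $t\notin(0,1)$. Under $\PP=\PP_{-1,0}$ the processes $x_t$ and $x'_t$ are independent Brownian motions.

\smallskip

\emph{Non-existence for $\lambda<\frac12$.} Let $\gamma(t)=(1-t)^{-2}$, so that $\gamma'=2\gamma^{3/2}$. Take $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Put
$$
b=\gamma'(t)\chi(x-\gamma(t))e_1,\qquad\phi(u)=\int_{-\infty}^u\chi.
$$
Apply It\^o's formula under $\PP$ to $\gamma'(t)\phi(x_t-\gamma(t))$. All the terms vanish once $\gamma(t)>x^*+2$, where $x^*=\sup_{[0,1]}|x_t|$. We get
\begin{align*}
A_0\leq\int_0^1\gamma'^2\chi\,dt&=\int_0^1b\cdot dW+2\phi(x_0-1)+\int_0^1\big(\gamma''\phi+\tfrac12\gamma'\chi'\big)dt\\
&\leq\int_0^1b\cdot dW+C(1+x^*)^{3/2}.
\end{align*}
Thus $e^{A_0/2}\leq\mathcal E_{0,1}\exp(C(1+x^*)^{3/2})$. We have $\PP[\mathcal E_{0,1}]\leq1$, and the last factor has all moments. By H\"older's inequality, \eqref{N} holds for every $\lambda<\frac12$.

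Now suppose that there is a solution with $x_0=1$ at time $0$, and let $w$ be the first coordinate of its Brownian motion. On the event $\{\sup_{[0,1]}|w|<1\}$, which has positive probability, $x_t=\gamma(t)+w_t\to\infty$ as $t\uparrow1$. This contradicts continuity of the paths.

\smallskip

\emph{Non-uniqueness for $\lambda=\frac12$.} Let $d\geq13$, $\xi=x/\sqrt t$, $\ell(t)=\log\frac1t$, and
$$
b=\frac1{\sqrt t}\Big(\frac\xi2+\frac2\xi\Big)\one_{\{1\leq|\xi|\leq\sqrt{\ell(t)}\}}\one_{\{|x'|\leq t^{1/3}\}}\,e_1.
$$
We first check $({\rm N}_{1/2})$. Let $\rho=\inf\{t\geq0\mid|x'_t|\leq t^{1/3}\}\wedge1$. Since $x'_0$ has a bounded density and is independent of later increments, $\PP(\rho\leq t)\leq Ct^{(d-1)/3}\leq Ct^4$. Condition on $x'$, and put $L=\ell(\rho)$. In the time $u=\log t$, the process $\xi$ has generator $\frac12\partial_\xi^2-\frac\xi2\partial_\xi$, and
$$
\frac12A_0\leq\int_{-L}^0\Big(\frac{\xi^2}8\one_{\{|\xi|\leq\sqrt L\}}+3\Big)du.
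$$
Let $\phi$ be the even function with $\phi(0)=0$ and $\phi'(\xi)=\frac12\big(\xi\wedge(2\sqrt L-\xi)\big)_+$ for $\xi\geq0$. Then $0\leq\phi\leq L/2$ and
$$
\frac12\phi''+\frac12\phi'^2-\frac\xi2\phi'+\frac{\xi^2}8\one_{\{|\xi|\leq\sqrt L\}}\leq\frac14.
$$
It\^o's formula for $e^{\phi(\xi)}$ gives $\PP[e^{A_0/2}\mid x']\leq e^{L/2+L/4+3L}=\rho^{-15/4}$, which is integrable.

Next, start \eqref{sde} at a small time $\epsilon>0$, with $\xi=\sqrt{\ell(\epsilon)}$ and all the other coordinates zero. Let $\rho_1$ be the first time when $\xi\leq1$, and $\rho_2$ the first time when $|x'_t|>t^{1/3}$. Before $\rho_1\wedge\rho_2$, the drift of $\xi$ in the time $u$ is $2/\xi$ if $\xi\leq\sqrt\ell$, and $-\xi/2$ otherwise. For $t\leq1/e$, the drift of $\xi^{-3}$ is therefore zero in the first region, and at most $8\ell^{-3/2}$ in the second. So, for $\epsilon<t\leq1/e$, the probability of $\{\rho_1\leq t\wedge\rho_2\}$ is at most
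$$
\ell(\epsilon)^{-\frac32}+8\int_{\ell(t)}^\infty l^{-\frac32}dl\leq17\,\ell(t)^{-\frac12}.
$$
Since $x'$ is a Brownian motion started at $0$ at time $\epsilon$, the probability of $\{\rho_2\leq t\}$ tends to zero with $t$, uniformly in $\epsilon$. Hence there is $t_*>0$ such that $x_{t_*}\geq\sqrt{t_*}$ with probability at least $\frac34$, for all $\epsilon<t_*$.

The bound $|b|\leq t^{-1/2}(\sqrt{\ell(t)}+2)$ shows that Lemma \ref{comp} applies as $\epsilon\to0$. We obtain a regular solution $\QQ$ from $(0,0)$ with $\QQ(x_{t_*}\geq\sqrt{t_*})\geq\frac34$. Since $b$ and $F$ are odd in $z$, the law of $-Z$ is also a regular solution from $(0,0)$. It differs from $\QQ$. \qed

\section{Proof of Theorem \ref{thm2}}

(i) Let $V$ be a mollification in $(t,z)$ of $(\frac2\delta|b|^2)\wedge k$. Inequality \eqref{fb} is invariant under translations in $z$. Hence $2\int V\varphi^2\leq\|\nabla_{z_1}\varphi\|_2^2+\tilde g(t)\|\varphi\|_2^2$, where $\|\tilde g\|_1\leq\frac4\delta\|g\|_1$.

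The function $u(s,z)=\PP_{s,z}[\exp\int_s^TV(t,Z_t)dt]$ is smooth, is bounded together with its $z$-derivatives, and solves $\partial_su+\frac12\Delta_{z_1}u+F\cdot\nabla u+Vu=0$. Let $\varrho=(1+|z|^2)^{-nd}$. Since ${\rm div}\,F=0$,
\begin{align*}
-\frac d{ds}\|\varrho u\|_2^2&=-\|\nabla_{z_1}(\varrho u)\|_2^2+2\int V\varrho^2u^2+\int u^2\big(|\nabla_{z_1}\varrho|^2-F\cdot\nabla\varrho^2\big)\\
&\leq(C+\tilde g)\|\varrho u\|_2^2.
\end{align*}
So $\|\varrho u(-1)\|_2$ is bounded independently of the mollification and of $k$. The law of $Z_t$ is absolutely continuous, so Fatou's lemma gives $\varrho\,h(-1,\cdot)\in L^2$ for $\lambda=2/\delta$.

\smallskip

(ii) The term $b_2$ contributes a bounded amount to $A$, and $|b|^2\leq2|b_1|^2+2|b_2|^2$. So it suffices to prove $({\rm N}_2)$ for $b=b_1$. As in the proof of Fefferman's inequality by Chiarenza--Frasca \cite{CF}, we majorize $|b|$ by a power of a maximal function.

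We have $|\mathcal C_{2\tau}(w)|\leq C|\mathcal C_\tau(w)|$, and $|y|_{\kappa\tau}\leq\kappa^{-1/2}|y|_\tau$ for $\kappa\geq1$. By Lemma \ref{gron}, there is $\kappa$ such that
\begin{equation}
\label{engulf}
\tau'\leq\tau,\quad\mathcal C_{\tau'}(w')\cap\mathcal C_\tau(w)\neq\varnothing\quad\Longrightarrow\quad\mathcal C_{\tau'}(w')\subset\mathcal C_{\kappa\tau}(w).
\end{equation}
By Vitali's argument, the uncentred maximal operator $\mathcal M$ over all cylinders is of weak type $(1,1)$, and Lebesgue's differentiation theorem holds.

Put $f=|b|^m+\varepsilon^m$ and $U=(\mathcal Mf)^{1/m}$. Covering large cylinders by unit ones, we get $\langle f\rangle_{\tau,w}\leq C\varepsilon^m(\tau\wedge1)^{-m/2}$ for all $\tau>0$. Hence $U\geq\varepsilon$ everywhere, and $|b|\leq U<\infty$ a.e.

Fix $a>0$ with $2+a<m$. Following Coifman--Rochberg \cite{CR}, split $f=f_1+f_2$ with $f_1=f\one_{\mathcal C_{\kappa\tau}(w)}$. Apply Kolmogorov's inequality to $\mathcal Mf_1$. By \eqref{engulf}, $\mathcal Mf_2\leq C\sup_{\tau'\geq\tau}\langle f\rangle_{\tau',w}$ on $\mathcal C_\tau(w)$. We obtain
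$$
\langle U^{2+a}\rangle_{\tau,w}\leq C\sup_{\tau'\geq\tau}\langle f\rangle_{\tau',w}^{\frac{2+a}m}\leq C\Big(U(w)\wedge\frac{\varepsilon}{\sqrt{\tau\wedge1}}\Big)^{2+a}.
$$
By \eqref{gauss}, for $w=(s,z)$, $\tau\leq T-s$ and $\varphi\geq0$,
$$
\PP_w\Big[\int_{s+\tau/2}^{s+\tau}\varphi(t,Z_t)dt\Big]\leq\tau\sum_{l\geq0}C^{l+1}e^{-2^l/C}\langle\varphi\rangle_{2^l\tau,w}\leq C\tau\sup_{\tau'\geq\tau}\langle\varphi\rangle_{\tau',w}.
$$
Take $\varphi=U^{2+a}$ and sum over $\tau=2^{-j}(T-s)$, $j\geq0$, splitting the sum at $\tau=\varepsilon^2/U(w)^2$. This gives
$$
\PP_w\Big[\int_s^T(|b|^2U^a)(t,Z_t)dt\Big]\leq C\sum_\tau\tau\Big(U(w)\wedge\frac\varepsilon{\sqrt\tau}\Big)^{2+a}\leq C_*\varepsilon^2U(w)^a.
$$
Since $1\leq(U/\varepsilon)^a$, iteration by the Markov property yields
$$
\frac1{k!}\PP_w[A_s^k]\leq(C_*\varepsilon^2)^k\big(U(w)/\varepsilon\big)^a,\qquad k\geq0.
$$
If $2C_*\varepsilon^2<1$, then $\PP_w[e^{2A_s}]<\infty$ wherever $U(w)<\infty$. In particular, this holds at some point with $s<0$. \qed

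\section{Proof of Theorem \ref{thm3}}

Let $\QQ$ be an arbitrary weak solution from $(s,z)$. Fix $N$, and put
$$
\zeta=\inf\Big\{t\ \Big|\ \int_s^t|b|\geq N\Big\},\qquad\mu_t=\QQ(Z_t\in\cdot,\ t<\zeta),\qquad\psi(t)=\int|b(t,y)|\mu_t(dy).
$$
Then $\int\psi\,dt\leq N$, and $\QQ(\zeta=\infty)\to1$ as $N\to\infty$. All times below lie in a fixed bounded interval.

\subsection{A Duhamel inequality}

\begin{proposition}
\label{duh}
There are positive integral operators $\Pi^0_{r,t}$, $\Pi^1_{r,t}$ such that, for a.e.\ $t>s$ and all $t_0\in[s,t)$,
\begin{equation}
\label{duh1}
\mu_t\leq\Pi^0_{t_0,t}\mu_{t_0}+\int_{t_0}^t\Pi^1_{r,t}\big(|b(r)|\mu_r\big)dr.
\end{equation}
They satisfy
\begin{equation}
\label{pi}
\|\Pi^j_{r,t}\|_{L^{c_1}\to L^{c_2}}\leq C(t-r)^{-\frac j2-\frac D2(\frac1{c_1}-\frac1{c_2})},\qquad1\leq c_1\leq c_2\leq\infty,
\end{equation}
where for $c_1=1$ the operators also act on finite measures.
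\end{proposition}

\begin{proof}
We test the equation with Gaussian kernels frozen at the terminal point, as in \cite{BP,M}. Fix $(t,y)$ and put $\gamma_r=\theta_{r,t}y$. Let $J_r$ be the block matrix whose only non-zero blocks are $D_{z_{i-1}}F_i(r,\gamma_r)$, in the positions $(i,i-1)$. Let $G^{t,y}(r,x)$ be the density at $y$ of $\tilde Z_t$, where $\tilde Z_r=x\in\R^{nd}$ and
$$
d\tilde Z_u=\big(F(u,\gamma_u)+J_u(\tilde Z_u-\gamma_u)\big)du+(\sigma(u,\gamma_u)dW_u,0,\dots,0).
$$
Put $\tau=t-r$ and $v=x-\gamma_r$. By \cite[Proposition 3.4]{DM}, the covariance of $\tilde Z_t$ is comparable to ${\rm diag}(\tau^{2i-1}I)_{i=1}^n$, uniformly in $y$. By the proof of Lemma \ref{gron}, the resolvent of $J$ over $[r,t]$ and its inverse are bounded in the norm $|\cdot|_\tau$. Hence
$$
G^{t,y}(r,x)=c\,\tau^{-D/2}e^{-\mathsf q(v)},
$$
where $c\asymp1$ and $\mathsf q$ is a quadratic form with $\mathsf q(v)\asymp|v|_\tau^2\asymp|y-\theta_{t,r}x|^2_\tau$.

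The function $G=G^{t,y}$ solves the backward Kolmogorov equation of $\tilde Z$. Let $\mathcal L$ be the generator of \eqref{sde} with $b=0$. Its diffusion matrix differs from that of $\tilde Z$ by at most $C|v|^\eta$. Its $i$th drift component differs by at most $C|v_{i-1}|^{1+\eta}+C\sum_{j\geq i}|v_j|$, where $v_0:=0$. A derivative of $G$ in $x_i$ costs a factor $\tau^{1/2-i}$, up to powers of $|v|_\tau$. Therefore, for a suitable $C_0$,
$$
G+\tau^{\frac12}|\nabla_{x_1}G|+\tau^{1-\frac\eta2}|(\partial_r+\mathcal L)G|\leq C\,k(r,x;t,y),\qquad k:=\tau^{-\frac D2}e^{-|y-\theta_{t,r}x|^2_\tau/C_0}.
$$
Put $\mathsf K_{r,t}\nu(y)=\int k(r,x;t,y)\nu(dx)$. Both $\int k\,dx$ and $\int k\,dy$ are bounded, so $\mathsf K_{r,t}$ satisfies \eqref{pi} with $j=0$.

Since $\psi\in L^1$, almost every $t$ satisfies $\int_s^t(t-r)^{-1/2}\psi(r)dr<\infty$. Fix such a $t$. Apply It\^o's formula to $G^{t+\epsilon,y}(r,Z_r)$ between $t_0$ and $t\wedge\zeta$, on the event $\{t_0<\zeta\}$. Take expectations and integrate against $\varphi(y)dy$, where $0\leq\varphi\in C_c$. On the left use Fatou's lemma and
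$$
\liminf_{\epsilon\to0}\int G^{t+\epsilon,y}(t,x)\varphi(y)dy\geq\varphi(x)/C.
$$
On the right use dominated convergence. The result is
$$
\mu_t\leq C\mathsf K_{t_0,t}\mu_{t_0}+C\int_{t_0}^t(t-r)^{-\frac12}\mathsf K_{r,t}(|b(r)|\mu_r)dr+C\int_{t_0}^t(t-r)^{\frac\eta2-1}\mathsf K_{r,t}\mu_r\,dr.
$$

Substitute this inequality repeatedly into its last term. After $l$ substitutions the remainder has mass at most $C^{l}/\Gamma(1+l\eta/2)$, which tends to zero. We obtain \eqref{duh1} with
$$
\Pi^j_{r,t}=\sum_{l\geq0}C^{l+1}\int_{r<r_1<\dots<r_l<t}(r_1-r)^{-\frac j2}\prod_{i=1}^l(r_{i+1}-r_i)^{\frac\eta2-1}\,\mathsf K_{r_l,t}\cdots\mathsf K_{r,r_1}\,dr_1\cdots dr_l,
$$
where $r_{l+1}=t$. In each product use the $L^{c_1}\to L^{c_2}$ bound for a factor whose time interval has length at least $(t-r)/(l+1)$. The other factors are bounded on every $L^c$. Then the $l$th term is at most the right-hand side of \eqref{pi} times
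$$
\frac{C^l(l+1)^{D/2}}{\Gamma(1-\frac j2+\frac{l\eta}2)},
$$
and these factors are summable.
\end{proof}

The right-hand side of \eqref{duh1} vanishes on Lebesgue null sets. Letting $N\to\infty$ proves Theorem \ref{thm3}(i).

\subsection{Proof of Theorem \ref{thm3}(ii)}

By H\"older's inequality, $\|b\|_{M_m}\leq C\|b\|_{L^q(L^p)}$ for $m=p\wedge q>2$. Hence Theorem \ref{thm2}(ii) applies with $b_1=b\one_{\{|b|>k\}}$ and $k$ large. By Theorem \ref{thm1}, there is exactly one regular solution. It remains to show that $\QQ$ is regular. Primes below denote conjugate exponents.

\emph{Step 1: initial integrability.} Choose $\nu$, $a$, $c$ so that
$$
\frac Dp=1-\frac2q<\nu<1-\frac1q,\qquad q'<a<\frac1\nu,\qquad c'=\frac D\nu.
$$
Then $c>p'$. Let $\psi^*$ be the Hardy--Littlewood maximal function of $\psi$. We use \eqref{duh1} with $t_0=t-\tau$ and optimize in $\tau$, in the manner of \cite{FP}. For a.e.\ $t>s+\epsilon$ and all $\tau\leq\epsilon$,
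$$
\|\mu_t\|_c\leq C\tau^{-\frac\nu2}+C\int_{t-\tau}^t(t-r)^{-\frac{1+\nu}2}\psi(r)dr\leq C\tau^{-\frac\nu2}\big(1+\sqrt\tau\,\psi^*(t)\big).
$$
Taking $\tau^{-1/2}=\epsilon^{-1/2}+\psi^*(t)$, we get $\|\mu_t\|_c\leq C(\epsilon^{-1/2}+\psi^*(t))^\nu$. Since $\psi^*$ is in weak $L^1$ and $a\nu<1$, it follows that $\mu\in L^a_{\rm loc}((s,\infty),L^c)$.

\emph{Step 2: improved integrability.} Put $\bar a=(q/2)'>q'$ and $\bar c=(p/2)'>p'$. On an interval $I=(t_0,t_0+l)$ with $t_0>s$, consider the positive operator
$$
\mathcal Tf(t)=\int_{t_0}^t\Pi^1_{r,t}\big(|b(r)|f(r)\big)dr.
$$
By \eqref{pi}, for every $\beta\geq p'$,
$$
\|\mathcal Tf(t)\|_\beta\leq C\int_{t_0}^t(t-r)^{\frac1q-1}\|b(r)\|_p\|f(r)\|_\beta\,dr.
$$
By the Hardy--Littlewood--Sobolev inequality, $\mathcal T$ has norm at most $C\|b\|_{L^q(I,L^p)}$ on both $L^a(I,L^c)$ and $L^{\bar a}(I,L^{\bar c})$. Since $q<\infty$, we can fix $l>0$, independent of $t_0$, such that both norms are at most $\frac12$.

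By Step 1, for a.e.\ $t_0>s$ we have $\mu_{t_0}\in L^{c_1}$, where $c_1=c\wedge\bar c>1$. The function $f_0(t)=\Pi^0_{t_0,t}\mu_{t_0}$ then belongs to $L^{\bar a}(I,L^{\bar c})$, because
$$
\frac D2\Big(\frac1{c_1}-\frac1{\bar c}\Big)<\frac Dp=\frac1{\bar a}.
$$
Iterating \eqref{duh1} gives $\mu\leq\sum_{j<k}\mathcal T^jf_0+\mathcal T^k\mu$. The last term tends to zero in $L^a(I,L^c)$, and the series converges in $L^{\bar a}(I,L^{\bar c})$. Thus $\mu\in L^{\bar a}(I,L^{\bar c})$, and
$$
\QQ\Big[\int_I\one_{\{t<\zeta\}}|b(t,Z_t)|^2dt\Big]\leq\|b\|^2_{L^q(L^p)}\|\mu\|_{L^{\bar a}(I,L^{\bar c})}<\infty.
$$
For each $t>s$, finitely many such intervals cover $[t,T]$. Hence $A_t<\infty$ a.s.\ on $\{\zeta=\infty\}$. Letting $N\to\infty$, we conclude that $\QQ$ is regular. \qed

\end{document}
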